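# Two bids identify first-price auctions with nonseparable unobserved heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-price auctions in which private values are independent given a state that the bidders observe and the econometrician does not. Suppose values are bounded, increase stochastically with the state, and have conditional variance bounded away from zero. Then the winning and runner-up bids identify the entire model, and hence revenue and surplus under every counterfactual reserve price. The state may have any distribution, and no separability, completeness, smoothness, or instrument is needed. With regular value densities, three bids identify a nonseparable model with two-dimensional heterogeneity. Both bid counts are minimal. For the one-dimensional model, we also construct finite-sample confidence bands and, under Lipschitz conditions, find the minimax rate of estimation.

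**JEL Classification:** C14, C57, D44

## 1 Introduction

The structural analysis of first-price auctions infers a bidder's value from her bid and the competition she expects (Guerre, Perrigne, and Vuong, 2000). Andreyanov and Franguridi (2021) develop this idea into uniform inference on revenue and surplus under counterfactual reserve prices. Their method requires the econometrician to control for everything the bidders commonly know, and they leave auction heterogeneity for future work. Yet bidders usually know things about a timber tract or a road project that the data omit. Ignoring this can reverse the policy conclusion. In Example 1 below, a reserve price that appears to raise revenue actually reduces it to zero.

The available remedies, surveyed by Haile and Kitamura (2019), trade functional form against data. If the unobserved state only shifts or rescales values, two bids suffice (Li, Perrigne, and Vuong, 2000; Krasnokutskaya, 2011). If it can change the shape of the value distribution, the auction literature uses three bids or an instrument, together with a finite state space or with regularity or completeness conditions.

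Our main result is that this trade-off can be avoided. Let values be $V_i=v(U_i,\tau)$, where $U_i$ is private, $\tau$ is the state, and $v$ is bounded and nondecreasing in both arguments. Provided private information does not vanish, *the two highest bids identify $v$* (Theorem 1). Values may have atoms and gaps. The state may be discrete, continuous, or singular, and may affect values discontinuously. The result allows for a random number of bidders, a binding reserve price, and known constant relative risk aversion.

Our approach labels each state by the largest bid that can occur in it. The joint density of two bids then has a triangular factorization, analogous to a Cholesky decomposition. With a continuum of states, uniqueness of this factorization requires control of the factors near the diagonal. We show that equilibrium and monotonicity provide this control automatically.

We then use both ends of the bid support. If value densities are regular and the bid support determines the state, three bids identify the model (Theorem 2). This covers two-dimensional nonseparable heterogeneity. If up to $K$ states share each support, $2K+3$ bids suffice, with no ordering of the states.

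Finally, we return to inference on counterfactuals. We construct confidence bands that are valid in every sample size and shrink without smoothness assumptions (Theorem 3). Under Lipschitz conditions, the same construction estimates the state-specific revenue curves from $n$ auctions at the rate $(\log n/n)^{1/6}$. No estimator improves on this rate, even if it uses all the bids (Theorem 4).

The closest results are the following. Hu, McAdams, and Shum (2013) identify finitely many states from three bids, using the fact that the top bid increases with the state. D'Haultfœuille and Février (2015) use moving supports to identify continuous mixtures from three measurements. For order statistics and finitely many states, Mbakop (2021) uses five bids, or three and an instrument, while Luo and Xiao (2023) use three consecutive bids, or two and an instrument. Luo, Sang, and Xiao (2022) allow a continuous state, use three consecutive bids and injectivity assumptions, and prove consistency of a sieve estimator. Cho, Luo, and Xiao (2024) need only two order statistics but impose separability. Krasnokutskaya (2012) treats two-dimensional heterogeneity of location-scale form. Several of these papers cover asymmetric bidders or ascending auctions, which we do not.

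We also borrow several ideas. Hu and Sasaki (2017) use support restrictions to identify a discrete latent variable from two measurements. Guerre and Luo (2026) exploit the jump of the bid density at its upper endpoint. Triangular factorization of integral operators is classical (Gohberg and Krein, 1970). Our stability proof removes the law of the state in the spirit of functional differencing (Bonhomme, 2012).

Section 2 describes the model. Sections 3 and 4 treat identification and inference. Section 5 discusses practical matters, and Section 6 concludes. All proofs are in the Appendix.

## 2 Framework

### 2.1 Baseline model

There are $M\ge2$ symmetric, risk-neutral bidders, and $M$ is known. All bidders observe a state $\tau$ before bidding.

**Assumption 1 (Ordered heterogeneity).** Values are $V_i=v(U_i,\tau)$, where $\tau,U_1,\dots,U_M$ are independent and uniform on $(0,1)$. The function $v:(0,1)^2\to[0,\bar v]$ is nondecreasing in each argument, and $\operatorname{Var}(v(U_1,\tau)\mid\tau)\ge\sigma^2>0$ for every $\tau$.

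The uniform distributions are normalizations: $\tau$ is the rank of the state, and $v(\cdot,\tau)$ is the conditional value quantile function. A model with finitely many states corresponds to a step function of $\tau$.

In each state, bidders play the standard symmetric equilibrium. Bidder $i$ bids $Q(U_i,\tau)$, where
$$
Q(u,\tau)=\frac1{W(u)}\int_0^u v(z,\tau)\,dW(z),\qquad W(u)=u^{M-1}. \tag{1}
$$
At an atom of the value distribution, $U_i$ serves as a randomization device. Differentiating (1) gives, for almost every $u$,
$$
v(u,\tau)=Q(u,\tau)+A(u)\,\partial_uQ(u,\tau),\qquad A=W/W'. \tag{2}
$$

The *top bid* $y(\tau)=\int_0^1v(u,\tau)\,dW(u)$ is nondecreasing. By monotonicity of $v$, two states with the same top bid have the same value distribution. We may therefore label states by their top bids. Let $\mathcal Y$ be the range of $y(\cdot)$ and $\mu$ the law of $y(\tau)$. Write $v_y$, $Q_y$, $G_y$, and $F_y$ for the left-continuous value quantile function, the bid quantile function, the value CDF, and the bid CDF in state $y$.

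Although $v$ need not be continuous, the bid distributions are well behaved near their tops.

**Proposition 1 (Distribution of bids).** *Under Assumption 1, there is a constant $\Lambda$ such that, for every $T\in\mathbb R$ and $\varepsilon>0$, the following holds for all sufficiently small $\delta>0$. For every $y\in\mathcal Y\cap(T-\delta,T]$, the CDF $F_y$ has a density $f_y$ on $(T-\delta,\infty)$. This density vanishes on $[y,\infty)$. On $(T-\delta,y)$, it takes values in $[1/\Lambda,\Lambda]$ and has total variation at most $\varepsilon$.*

The uniformity is only over states at or below $T$. This is enough because our argument proceeds from high states to low ones.

### 2.2 Counterfactuals

Let $V^{(1)}\ge V^{(2)}$ be the two highest values. By revenue equivalence, revenue and total surplus in state $\tau$ under a reserve price $r$ are
$$
\begin{aligned}
RE(r|\tau)&=\mathbb E\big[r1\{V^{(1)}\ge r\}+(V^{(2)}-r)_+\mid\tau\big],\\
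TS(r|\tau)&=\mathbb E\big[r1\{V^{(1)}\ge r\}+(V^{(1)}-r)_+\mid\tau\big].
\end{aligned}\tag{3}
$$
The bidder's surplus is $BS=(TS-RE)/M$. These curves are the targets of a seller who observes the state. A seller who does not observe it uses their averages over $\tau$, denoted $RE(r)$, $TS(r)$, and $BS(r)$.

### 2.3 Random number of bidders, binding reserve prices, and risk aversion

Following Andreyanov and Franguridi (2021), suppose that $j\le M$ bidders are active with known probability $p_j$, independently of the state and the ranks $U_i$, where $\sum_{j\ge2}p_j>0$. Bidders do not observe $j$ and have known relative risk aversion $\eta\in[0,1)$. Then (1) and (2) hold with
$$
W(u)=\Big(\sum_j jp_ju^{j-1}\Big/\sum_j jp_j\Big)^{1/(1-\eta)}.
$$
A binding reserve price $\underline r$ is handled by measuring bids net of $\underline r$, recording abstentions as zeros, and imposing Assumption 1 on $(v-\underline r)_+$. The latter function is then the object being identified.

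Proposition 1 and Theorem 1 are proved in this generality. The remaining results concern the baseline model.

### 2.4 Data generating process

We observe $n$ independent auctions. In each, $m$ of the $M$ bids are selected independently of everything else, where $m\ge2$ is known. Except in Section 3.2, only the largest selected bid $Z$ and the second largest $S$ are recorded. For $m=M$, these are the winning and runner-up bids. For $m=2$, they are a random pair.

Let $P_v$ be the law of $(S,Z)$. Wherever $F_y$ has a density,
$$
\mathbb P(S\le s,\ Z\in dz\mid y)=H_y(s)f_y(z)\,dz,\qquad s<z, \tag{4}
$$
where $H_y=\Psi(F_y)$ and $\Psi(u)=mu^{m-1}$. With a random number of bidders, we use the top two bids from auctions with at least two bidders. Then $\Psi(u)$ is proportional to $\sum_{j\ge2}jp_ju^{j-1}$.

## 3 Identification of value quantiles

### 3.1 Ordered heterogeneity

We first show what can go wrong when the dependence between bids is ignored.

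**Example 1 (One bid is not enough).** Let $M=2$, with $v(u,\tau)=2u$ for $\tau\le1/3$ and $v(u,\tau)=4u$ otherwise. The pooled bid CDF is $2s/3$ on $[0,1]$ and $(1+s)/3$ on $[1,2]$. It is also generated by a model without heterogeneity, whose inverse bidding strategy is $2s$ below $1$ and $2s+1$ above.

That model predicts revenue $31/27$ without a reserve price and at least $33/27$ at $r=4$. True revenue at $r=4$ is zero. The winning bid alone is no more conclusive: its law is generated by a homogeneous model with inverse strategy $2s$ below $1$ and $2s+2/s$ above.

A second bid removes the ambiguity completely.

**Theorem 1 (Identification from two bids).** *If $v$ and $\tilde v$ satisfy Assumption 1 and $P_v=P_{\tilde v}$, then $v=\tilde v$ almost everywhere. In particular, the counterfactual curves (3) are identified for almost every state, and their averages are identified at every reserve price.*

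With finitely many states, the idea is simple. Winning bids near the overall maximum come only from the highest state, so (4) reveals that state's bid distribution and probability. One subtracts its contribution and repeats.

In general, there is no next highest state. Instead, we differentiate the mixture of (4) in the sense of measures. The jump of $f_y$ at $y$ produces a term that isolates state $y$. Proposition 1 makes the interference from nearby states small enough for a contraction argument, which lets us remove an interval of states at a time.

### 3.2 Unordered and two-dimensional heterogeneity

We now drop Assumption 1 and impose regularity within each state instead.

**Assumption 2 (Regular heterogeneity).** Given a state $\omega$ from an arbitrary probability space, values are independent with common CDF $G_\omega$. The support of $G_\omega$ is an interval in $[0,\infty)$, on which it has an $L$-Lipschitz density with values in $[1/L,L]$.

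The object to be identified is the law of the random distribution $G_\omega$. Bids in state $\omega$ have support $[x,y]$, where $x$ is the lowest value. We say that a model has *multiplicity at most $K$* if, conditionally on $(x,y)$, the distribution $G_\omega$ almost surely takes at most $K$ values.

For example, let
$$
V_i=X+w(U_i,X,\tau),\qquad w(0,\cdot,\cdot)=0,
$$
where $w$ is increasing in $U_i$ and nondecreasing in $\tau$. This model has multiplicity one for any joint law of $(X,\tau)$ and any measurable dependence of $w$ on $X$. It contains the location-scale model. As another example, an unordered scalar state has multiplicity at most $K$ whenever the top bid, as a function of the state, consists of at most $K$ strictly monotone pieces.

**Theorem 2 (Identification from both ends of the support).** *Consider models satisfying Assumption 2, and suppose all $m$ selected bids are recorded.*

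1. *Three bids identify the model among those of multiplicity one.*
2. *$2K+3$ bids identify the model among those of multiplicity at most $K$.*
3. *$2K+4$ bids distinguish a model of multiplicity at most $K$ from every other model, whatever the dimension of its state.*

By the last part, the multiplicity restriction can itself be checked from the distribution of sufficiently many bids. The next two examples show the limits of the theorem. Both perturb uniform bid distributions slightly and smoothly, so the inverse strategy $s+F(s)/((M-1)f(s))$ stays increasing and Assumption 2 holds for some $L$.

**Example 2 (Two dimensions need three bids).** Let $(x,y)$ be uniform on $[0,1]\times[2,3]$. Take a smooth $\chi\ne0$, supported in $(1,2)$, with $\int\chi=0$. For small $\varepsilon$, consider the bid densities
$$
f^\pm(s\mid x,y)=\frac1{y-x}\pm\varepsilon(y-x)(x-\tfrac12)(y-\tfrac52)\chi(s),\qquad s\in[x,y].
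$$
For every $z$, we have $\mathbb E[(x-\frac12)(y-\frac52)1\{x\le z\le y\}]=0$. Hence the terms linear in $\varepsilon$ vanish from the density of two bids. The two models have multiplicity one and cannot be distinguished by two bids.

**Example 3 (The number of bids must grow with $K$).** Let $F_\omega(s)=s+\omega s(1-s)$ on $[0,1]$. Let $\omega=j\varepsilon$ with probability proportional to $\binom{2K-1}{j}$, where $j$ is even in one model and odd in the other. Each law has $K$ atoms, and their first $2K-2$ moments agree. Hence $2K-2$ bids cannot distinguish the models. In particular, no fixed number of bids identifies unrestricted heterogeneity.

## 4 Estimation and inference for counterfactuals

### 4.1 Finite-sample confidence bands

Let $\Theta$ be the class of functions satisfying Assumption 1 for given $\bar v$ and $\sigma$. Partition $[0,\bar v]^2$ into $N^2$ squares of side $h=\bar v/N$, where $N=\lceil(n/\log n)^{1/6}\rceil$. Let $\hat P$ be the empirical law of $(S,Z)$. For $\alpha\in[1/n,1)$, put $\ell=\log(2N^2/\alpha)$ and
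$$
\mathcal C_n=\Big\{v\in\Theta:\ |\hat P(R)-P_v(R)|\le\sqrt{2P_v(R)\ell/n}+\ell/n\ \text{ for every square }R\Big\}. \tag{5}
$$
The confidence band for a counterfactual is given by its infimum and supremum over $\mathcal C_n$.

**Theorem 3.** *Under Assumption 1, the following statements hold.*

1. *For every $n\ge2$, $\mathbb P(v\in\mathcal C_n)\ge1-\alpha$. On this event, all the bands cover simultaneously.*
2. *The $L^1$-diameter of $\mathcal C_n$ is bounded by a nonrandom sequence tending to zero.*
3. *If the unconditional distribution of values has no atoms, then on the same event the widths of the bands for $RE(r)$, $TS(r)$, and $BS(r)$ tend to zero uniformly in $r$.*

Any hypothesis about auction design can thus be tested at level $\alpha$ by rejecting it when no member of $\mathcal C_n$ satisfies it. An example is the hypothesis that no reserve price raises revenue by more than a given percentage.

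### 4.2 The optimal rate

**Assumption 3 (Lipschitz quantiles).** For all $\tau,\tau'$ and $u<u'$, we have $v(0+,\tau)=0$ and
$$
\frac1L\le\frac{v(u',\tau)-v(u,\tau)}{u'-u}\le L,\qquad |v(u,\tau')-v(u,\tau)|\le L\,|y(\tau')-y(\tau)|.
$$

This assumption still allows $\mu$ to be discrete, continuous, or singular. Let $\Theta_L$ be the class satisfying Assumptions 1 and 3, with $\bar v=L$ and $\sigma^2=1/(12L^2)$. We use the losses
$$
\begin{aligned}
d(v,\tilde v)&=\int_0^1\sup_u\,u^{m-2}|v(u,\tau)-\tilde v(u,\tau)|\,d\tau,\\
d_{RE}(v,\tilde v)&=\int_0^1\sup_r|RE_v(r|\tau)-RE_{\tilde v}(r|\tau)|\,d\tau.
\end{aligned}
$$
The weight $u^{m-2}$ equals one for a random pair. For larger $m$, it reflects how rarely low bids appear among the top two (cf. Menzel and Morganti, 2013).

**Theorem 4 (Minimax rate).** *There are constants $c,C>0$, depending only on $M$ and $L$, with the following properties.*

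1. *In every sample, $\mathcal C_n\cap\Theta_L$ has diameter at most $C(\log n/n)^{1/6}$ in both losses. Take $\alpha=1/n$ and let $\hat v$ be any member of this set, or a fixed member of $\Theta_L$ if it is empty. Then both expected losses of $\hat v$ are at most $C(\log n/n)^{1/6}$, uniformly over $\Theta_L$.*
2. *If $L\ge5$ and $n$ is large, every estimator of $v$ or of the curves $RE(\cdot|\cdot)$ has worst-case expected loss at least $c(\log n/n)^{1/6}$ over $\Theta_L$. This holds even when all $M$ bids are observed.*

**Remark 1.** A seller who chooses reserve prices optimally for $\hat v$ loses at most $2d_{RE}(\hat v,v)$ in revenue relative to a seller who knows $v$. This is true both when the two sellers can condition on the state's rank and when they cannot.

## 5 Practical considerations

**Participation.** If both the bidders and the econometrician observe the number of bidders, Theorem 1 can be applied to each auction size separately. Participation may then depend on the state, and no exclusion restriction is needed.

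**Precision.** The rate in Theorem 4 is slow, so estimating state-specific curves without separability requires large samples. The upper bound also applies to the average curve $RE(r)$, but we do not claim that it is optimal for that curve.

**Computation.** The data enter (5) only through a histogram. Computing the bands nevertheless requires a nonconvex optimization over monotone functions. We do not provide an efficient algorithm for it.

## 6 Conclusion

In symmetric first-price auctions, ordered unobserved heterogeneity is identified from the two highest bids without separability or smoothness. Under regularity of the value densities, a third bid accommodates a second dimension of heterogeneity, and further bids remove the need for an ordering. In the ordered model, counterfactual revenue admits finite-sample inference and, under Lipschitz conditions, estimation at a polynomial rate. Asymmetric bidders, unbounded values in the two-bid problem, and efficient computation remain to be studied.

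# Appendix

Tildes mark objects belonging to a second model. The total variation norm of a signed measure is $\|\cdot\|$. Positive constants $c,C$ may change from line to line.

## A Identification of value quantiles, proofs

### A.1 Proof of Proposition 1

We first bound the highest bidder's margin from below. With $u_0=\sigma^2/(2\bar v^2)$,
$$
\sigma^2\le\int_0^1(v_y(1-)-v_y(u))^2du\le\sigma^2/2+(v_y(1-)-v_y(u_0))^2.
$$
Therefore, for every $y\in\mathcal Y$,
$$
v_y(1-)-y\ge\int_0^{u_0}(v_y(1-)-v_y)\,dW\ge c_0:=\frac{\sigma}{\sqrt2}\,(W(u_0)-W(0))>0.
$$

We treat the families $\mathcal J=\mathcal Y\cap(-\infty,T)$ and $\mathcal J=\mathcal Y\cap\{T\}$ separately and take the smaller $\delta$. There is nothing to prove unless $\sup\mathcal J=T$. In that case,
$$
V^*:=\sup_{y\in\mathcal J}v_y(1-)\ge T+c_0.
$$
Let $\varepsilon<\min(c_0,1)/2$. Choose $y'\in\mathcal J$ and $u'\in(1-\varepsilon,1)$ with $v_{y'}(u')\ge V^*-\varepsilon$. Monotonicity in both arguments gives
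$$
V^*-\varepsilon\le v_y(u)\le V^*\qquad\text{for }y\in\mathcal J,\ y\ge y',\ u\in[u',1).
$$
Since $Q_y\le T$, we have $c_0/2\le v_y-Q_y\le\bar v$ on this set. By (2), the slope of $Q_y$ on $[u',1]$ lies in $[c,C]$, with constants independent of $T$ and $\varepsilon$. In particular, $Q_y(u')\le T-c(1-u')$.

Take $\delta\le\min\{\varepsilon,c(1-u')\}$ so small that every element of $\mathcal J$ above $T-\delta$ is at least $y'$. For such states, $F_y$ is absolutely continuous on $(T-\delta,\infty)$, with
$$
f_y(s)=\frac{A(F_y(s))}{v_y(F_y(s))-s},\qquad T-\delta<s<y.
$$
On this interval, each of $F_y(s)$, $v_y(F_y(s))$, and $s$ is monotone and varies by at most $\varepsilon$. The denominator lies in $[c_0/2,\bar v]$, and $A$ is positive and Lipschitz on $[1/2,1]$. Thus $f_y$ is bounded above and away from zero, and its variation is at most $C\varepsilon$. Rescaling $\varepsilon$ finishes the proof. ∎

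### A.2 Proof of Theorem 1

We use two elementary inequalities. For numbers $\rho,\tilde\rho\ge0$ and signed measures $\kappa,\tilde\kappa$,
$$
\Big|\,\|\rho\kappa-\tilde\rho\tilde\kappa\|-(\rho\wedge\tilde\rho)\|\kappa-\tilde\kappa\|\,\Big|\le|\rho-\tilde\rho|\max(\|\kappa\|,\|\tilde\kappa\|). \tag{6}
$$
For nonnegative numbers $a,\tilde a,w,\tilde w$,
$$
|a-\tilde a|\,\tilde w\le|aw-\tilde a\tilde w|+a|w-\tilde w|. \tag{7}
$$

Say that the models *agree on* a set if $\mu=\tilde\mu$ there and $F_y=\tilde F_y$ for $\mu$-almost every $y$ in it. They agree on $(t,\infty)$ for large $t$, because values are bounded. Let $T$ be the infimum of all such $t$, and suppose that $T>-\infty$.

The models agree on $(T,\infty)$. Subtract the common contribution of these states from $P_v=P_{\tilde v}$. We may then assume that $\mu$ and $\tilde\mu$ are finite measures on $(-\infty,T]$.

Apply Proposition 1 to both models with a common $\Lambda$, a small $\varepsilon$, and $\delta\le\varepsilon$. Constants below depend only on $\Lambda$ and $\Psi$. Put $I=(T-\delta,T)$, take the densities to be right-continuous on $I$, and let $a_y=f_y(y-)$. By (4),
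$$
\int_{(T-\delta,T]} H_y(s)f_y(z)\,d\mu=\int_{(T-\delta,T]}\tilde H_y(s)\tilde f_y(z)\,d\tilde\mu,\qquad z\in I,\ s\le z. \tag{8}
$$
For each $s$, this holds initially for almost every $z>s$. Right-continuity and bounded convergence extend it to the stated range.

**Step 1: the state $T$.** Letting $z\uparrow T$ in (8) gives
$$
\mu\{T\}a_TH_T(s)=\tilde\mu\{T\}\tilde a_T\tilde H_T(s),\qquad s<T.
$$
Letting $s\uparrow T$ gives $\mu\{T\}a_T=\tilde\mu\{T\}\tilde a_T$. Either both atoms vanish, or $H_T=\tilde H_T$. In the latter case, $F_T=\tilde F_T$ because $\Psi$ is strictly increasing. Then $a_T=\tilde a_T$, and the atoms are equal. After subtracting this state, the integrals in (8) run over $I$.

**Step 2: local distances.** Let $\lambda=\mu+\tilde\mu$ on $I$. Let $\rho,\tilde\rho$ be the densities of $\mu,\tilde\mu$ with respect to $\lambda$, and put $\nu=(\rho\wedge\tilde\rho)\lambda$. Set $a_y=1$ or $\tilde a_y=1$ wherever it is undefined.

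For a function $k_y$, let $d^\circ k_y$ be its Stieltjes measure on $(T-\delta,y)$, and write $[k_y]=\|d^\circ k_y\|$. Define the finite quantities
$$
X=\int|\rho-\tilde\rho|\,d\lambda+\int|a_y-\tilde a_y|\,d\nu,\qquad D=\int[f_y-\tilde f_y]\,d\nu.
$$
We will show that $X=D=0$.

On $(T-\delta,y)$, we have $\sup|f_y-\tilde f_y|\le|a_y-\tilde a_y|+[f_y-\tilde f_y]$. Since $F_y(y)=\tilde F_y(y)=1$, both the supremum and the variation of $F_y-\tilde F_y$ are at most $\delta\sup|f_y-\tilde f_y|$.

Let $k_y$ be a fixed polynomial in $(F_y,f_y)$. Then $k_y-\tilde k_y=(F_y-\tilde F_y)\Phi_1+(f_y-\tilde f_y)\Phi_2$, where $\Phi_1,\Phi_2$ are bounded and have variation $O(\varepsilon)$. The product rule for variations gives
$$
[k_y]\le C\varepsilon,\qquad [k_y-\tilde k_y]\le C\big([f_y-\tilde f_y]+\varepsilon|a_y-\tilde a_y|\big). \tag{9}
$$

We also need a reverse bound for $H_y'=\Psi'(F_y)f_y$. Write
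$$
H_y'-\tilde H_y'-\Psi'(1)(f_y-\tilde f_y)=(\Psi'(F_y)-\Psi'(1))(f_y-\tilde f_y)+(\Psi'(F_y)-\Psi'(\tilde F_y))\tilde f_y.
$$
The right side has variation at most $C\varepsilon([f_y-\tilde f_y]+|a_y-\tilde a_y|)$. For small $\varepsilon$, it follows that
$$
[H_y'-\tilde H_y']\ge c\,[f_y-\tilde f_y]-C\varepsilon|a_y-\tilde a_y|. \tag{10}
$$

**Step 3: the diagonal controls $X$.** Take the right derivative of (8) in $s$, and extend to $s=z$ by right-continuity in $z$. This gives
$$
\int_I H_y'(s)f_y(z)\,d\mu=\int_I\tilde H_y'(s)\tilde f_y(z)\,d\tilde\mu,\qquad s\le z\text{ in }I. \tag{11}
$$
Setting $s=z$ in (8) and (11) shows that $\int k_y\,d\mu=\int\tilde k_y\,d\tilde\mu$ on $I$, both for $k_y=\Psi(F_y)f_y$ and for $k_y=\Psi'(F_y)f_y^2$.

On $I$, we have $dk_y=d^\circ k_y-k_y(y-)\delta_y$, where $\delta_y$ is the unit mass at $y$. Taking Stieltjes measures and using (6) and (9),
$$
\int|k_y(y-)\rho-\tilde k_y(y-)\tilde\rho|\,d\lambda\le\int\|\rho\,d^\circ k_y-\tilde\rho\,d^\circ\tilde k_y\|\,d\lambda\le C(D+\varepsilon X).
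$$
The two choices of $k_y$ therefore yield
$$
\int\big(|a\rho-\tilde a\tilde\rho|+|a^2\rho-\tilde a^2\tilde\rho|\big)\,d\lambda\le C(D+\varepsilon X).
$$
Apply (7) with $w=a\rho$ and $\tilde w=\tilde a\tilde\rho$, and then use $a|\rho-\tilde\rho|\le|a\rho-\tilde a\tilde\rho|+|a-\tilde a|\tilde\rho$. Since $a,\tilde a\in[1/\Lambda,\Lambda]$, we obtain
$$
X\le C(D+\varepsilon X). \tag{12}
$$

**Step 4: the off-diagonal controls $D$.** By (11), the signed measure $\int dH_y'\otimes df_y\,d\mu$ equals its counterpart on all rectangles $(s_1,s_2]\times(z_1,z_2]$ with endpoints in $I$ and $s_2\le z_1$. Hence the two measures coincide on the triangle $\{s<z\}$. On this triangle,
$$
dH_y'\otimes df_y=-a_y\,d^\circ H_y'\otimes\delta_y+d^\circ H_y'\otimes d^\circ f_y,
$$
because the terms with first coordinate $y$ are carried by $\{s\ge z\}$.

The first term on the right lies entirely in the triangle, and its second coordinate equals $y$. So different states cannot cancel in it: $\|\int\kappa_y\otimes\delta_y\,d\lambda\|=\int\|\kappa_y\|\,d\lambda$ for any integrable signed kernel $\kappa_y$. Consequently,
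$$
\int\|\rho a_y\,d^\circ H_y'-\tilde\rho\tilde a_y\,d^\circ\tilde H_y'\|\,d\lambda
\le\int\|\rho\,d^\circ H_y'\otimes d^\circ f_y-\tilde\rho\,d^\circ\tilde H_y'\otimes d^\circ\tilde f_y\|\,d\lambda.
$$
By (6), (9), and (10), the left side is at least $cD-C\varepsilon X$. By (6) and (9), the right side is at most $C\varepsilon(D+\varepsilon X)$. Thus
$$
D\le C\varepsilon(D+X). \tag{13}
$$
For small $\varepsilon$, (12) and (13) force $X=D=0$. Hence $\mu=\tilde\mu$ on $I$. Moreover, for $\mu$-almost every $y\in I$, we have $f_y=\tilde f_y$ and $F_y=\tilde F_y$ on $(T-\delta,\infty)$.

**Step 5: lower bids.** Fix $s\le T-\delta$ and put $e(y)=H_y(s)-\tilde H_y(s)$. Equation (8) now reads $\int_I e(y)f_y(z)\,d\mu=0$ for $z\in I$. Taking Stieltjes measures gives
$$
\Lambda^{-1}\int_I|e|\,d\mu\le\int_I a_y|e|\,d\mu\le\int_I[f_y]\,|e|\,d\mu\le\varepsilon\int_I|e|\,d\mu.
$$
For $\varepsilon<1/\Lambda$, this implies $e=0$ almost everywhere. Using rational $s$ and right-continuity, we conclude that the models agree on $(T-\delta,\infty)$. This contradicts the definition of $T$.

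The models therefore agree on $\mathbb R$. The nondecreasing functions $y(\cdot)$ and $\tilde y(\cdot)$ have the same law, so they coincide almost everywhere. Hence $Q(\cdot,\tau)=\tilde Q(\cdot,\tau)$ for almost every $\tau$, and (2) gives $v=\tilde v$ almost everywhere. ∎

### A.3 Proof of Theorem 2

By (1), $Q'(u)=\int_0^1t\,v'(ut)\,d(t^{M-1})$ in each state. Under Assumption 2, this function is uniformly Lipschitz and lies in $[1/(2L),L]$. Hence $y-x\in[1/(2L),L]$, and the bid density is uniformly Lipschitz on $[x,y]$, with values in $[1/L,2L]$. Its distributional derivative is
$$
df=b\,\delta_x-a\,\delta_y+f'(s)\,ds,\qquad b=f(x+),\quad a=f(y-).
$$
Let $\pi$ be the law of the conditional bid CDF. By (2), it suffices to identify $\pi$. Differentiating the joint density of $j\le m$ bids once in each coordinate identifies the finite signed measure $\int(df)^{\otimes j}d\pi$.

**Part 1.** Label states by $\theta=(x,y)$, and let $\mu$ now denote the law of $\theta$. Let $T$ be the infimum of those $t$ for which the models agree on $\{y-x>t\}$. If the models differ, then $T\in[1/(2L),L]$. Subtract the states with $y-x>T$, and put $T'=T-\delta$ for a small $\delta\in(0,T/2)$.

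For states with $y-x\in(T',T]$, define
$$
E_\theta=(x,y-T')\cup(x+T',y),\qquad e_\theta^\circ=f_\theta'1_{E_\theta}\,ds,\qquad e_\theta=b\,\delta_x-a\,\delta_y+e_\theta^\circ.
$$
Then $\|e_\theta^\circ\|\le C\delta$. On these states, define $\lambda,\rho,\tilde\rho,\nu$ as in Section A.2, and let
$$
X=\int|\rho-\tilde\rho|\,d\lambda+\int(|a-\tilde a|+|b-\tilde b|)\,d\nu,\qquad D=\int\|e_\theta^\circ-\tilde e_\theta^\circ\|\,d\nu.
$$

Consider $R_0=\{s_2-s_1>T'\}\subset\mathbb R^2$ and the following subsets of $\mathbb R^3$:
$$
\begin{gathered}
R_1=\{s_1=s_2<s_3-T'\},\qquad R_2=\{s_1+T'<s_2=s_3\},\\
R_3=\{s_1<s_2<s_3,\ \max(s_2-s_1,s_3-s_2)>T'\}.
\end{gathered}
$$
If a point of one of these sets has all its coordinates in $[x,y]$, then $y-x>T'$ and all its coordinates lie in $E_\theta\cup\{x,y\}$. On these sets, we may therefore replace $df_\theta$ by $e_\theta$ and expand the tensor powers. By (6), a term with $j\ge1$ factors $e_\theta^\circ$, integrated over states, differs between the models by at most $C(\delta^{j-1}D+\delta^jX)$ in norm.

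On $R_0$, $R_1$, and $R_2$, the terms with no such factor are, respectively,
$$
-ab\,\delta_{(x,y)},\qquad -ab^2\delta_{(x,x,y)},\qquad a^2b\,\delta_{(x,y,y)}.
$$
Their locations determine $\theta$. Hence $ab\rho$, $ab^2\rho$, and $a^2b\rho$ differ from their counterparts by at most $C(D+\delta X)$ in $L^1(\lambda)$. Applying (7) with $w=ab\rho$, as in Step 3 above, gives $X\le C(D+\delta X)$.

On $R_3$, the coordinates are distinct, so every term has at least one factor $e_\theta^\circ$. The only term with exactly one is $-ab\,\delta_x\otimes e_\theta^\circ\otimes\delta_y$. It lies entirely in $R_3$, and its outer coordinates determine $\theta$. As in Step 4, its integral differs between the models by at least $cD-C\delta X$ in norm. Thus $D\le C\delta(D+X)$, and $X=D=0$ for small $\delta$.

Finally, fix $s$ and differentiate the density of two bids on the event that the third is at most $s$. This gives
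$$
\int(F_\theta(s)-\tilde F_\theta(s))\,e_\theta\otimes e_\theta\,d\mu=0\quad\text{on }R_0,
$$
where the integral runs over the states with $y-x\in(T',T]$. Hence, over the same states,
$$
\int ab\,|F_\theta(s)-\tilde F_\theta(s)|\,d\mu\le C\delta\int|F_\theta(s)-\tilde F_\theta(s)|\,d\mu.
$$
For small $\delta$, both sides vanish. The models therefore agree on $\{y-x>T'\}$, a contradiction.

**Parts 2 and 3.** Restrict $\int(df)^{\otimes m}d\pi$ to $\{s_1=s_2<s_3=s_4\}$. Since $f'(s)\,ds$ has no atoms, this restriction equals
$$
\int a^2b^2\,\delta_{(x,x,y,y)}\otimes(df)^{\otimes(m-4)}\,d\pi.
$$
Put $\pi^*=a^2b^2\pi$. Integrating twice in each of the last $m-4$ coordinates and then disintegrating identifies two objects: the $\theta$-marginal of $\pi^*$ and, for almost every $\theta$, the mixture $\int F^{\otimes(m-4)}\pi^*(dF|\theta)$. Thus, for every bounded measurable $g$, the first $m-4$ moments of the scalar $\int g\,dF$ under $\pi^*(\cdot|\theta)$ are identified.

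What remains is the known moment argument for grouped samples (see Vandermeulen and Scott, 2019). Two laws on $\mathbb R$ with at most $K$ atoms each and the same first $2K-1$ moments coincide, by invertibility of the Vandermonde matrix. If only one law is known to have at most $K$ atoms and $2K$ moments agree, integrate the square of the monic polynomial vanishing at those atoms. This shows that the other law is carried by the same points, so the laws again coincide.

In both cases, the law of $\int g\,dF$ is identified for every $g$. The Cramér–Wold theorem then identifies $\pi^*(\cdot|\theta)$. Since $a$ and $b$ are positive functions of $F$, we recover $\pi$ from $\pi^*$. ∎

## B Estimation and inference for counterfactuals, proofs

### B.1 Proof of Theorem 3

By Bernstein's inequality, the true $v$ violates each constraint in (5) with probability at most $2e^{-\ell}$. A union bound proves part 1.

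For part 2, note that $\Theta$ is compact in $L^1$. Indeed, bounded monotone functions are uniformly $L^1$-continuous under translation, and hence form a precompact set. An almost-everywhere limit has a monotone version that satisfies the variance bound for almost every $\tau$. Taking left limits in $\tau$ gives a version that satisfies it for every $\tau$.

The map $v\mapsto P_v$ is continuous from $L^1$ to the weak topology. This follows from (1) and bounded convergence along almost-everywhere convergent subsequences.

Any two members of $\mathcal C_n$ satisfy
$$
\sum_R|P_v(R)-P_{\tilde v}(R)|\le CN^2\sqrt{\log n/n}\to0,
$$
and the diameters of the squares tend to zero. If part 2 failed, compactness would therefore produce distinct $v,\tilde v\in\Theta$ with $P_v=P_{\tilde v}$. This contradicts Theorem 1.

For part 3, couple the models using the same $\tau$ and $U_i$. If $\|v-\tilde v\|_1\le\varepsilon$, then (3) and Markov's inequality bound the differences in $RE(r)$ and $TS(r)$ by
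$$
M\bar v\big(\mathbb P(|V_1-r|\le\sqrt\varepsilon)+\sqrt\varepsilon\big)+M\varepsilon.
$$
When $V_1$ has no atoms, this tends to zero with $\varepsilon$, uniformly in $r$. ∎

### B.2 Proof of Theorem 4, upper bound

All constants in this subsection depend only on $M$ and $L$. The proof rests on a stability inequality, Lemma 3, which needs two preliminary lemmas.

For $v\in\Theta_L$, top bids lie in $[1/(2L),L]$. Extend $y\mapsto v_y$ to $\mathcal Y^*=[1/(4L),2L]$ by continuity, by linear interpolation across gaps, and by proportional scaling beyond the extreme states. The extension preserves $v_y(0)=0$ and $\int v_y\,dW=y$. It is $C$-Lipschitz in $y$ and has slopes in $[c,C]$ in $u$. In this subsection, $f_y(y)$ denotes the left limit $a_y$.

For two models, define
$$
\Delta(y)=\sup_{0<s\le y}\big\{|H_y(s)-\tilde H_y(s)|+s\,|H_y'(s)-\tilde H_y'(s)|\big\}.
$$

**Lemma 1.** *On $\{0<s\le y,\ y\in\mathcal Y^*\}$, we have $c\le f_y(s)\le C$, and $F_y(s)$, $sf_y(s)$, and $sH_y'(s)$ are $C$-Lipschitz in $(s,y)$. The function $\Delta$ is bounded and $C$-Lipschitz. Moreover,*
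$$
\sup_{1/(4L)\le s\le y}\big(|F_y-\tilde F_y|+|f_y-\tilde f_y|\big)(s)\le C\Delta(y),\qquad
\sup_u u^{m-2}|v_y(u)-\tilde v_y(u)|\le C\Delta(y).
$$

*Proof.* The function $Q_y(u)=\int_0^1v_y(ut)\,d(t^{M-1})$ is Lipschitz in $y$ and has slope in $[c,C]$ in $u$. Hence $c\le f_y\le C$, and both $F_y(s)$ and the inverse strategy $\xi_y(s)=v_y(F_y(s))$ are Lipschitz. In the formula
$$
f_y(s)=\frac{F_y(s)}{(M-1)(\xi_y(s)-s)},
$$
the numerator and denominator are both comparable to $s$. So the gradient of $f_y(s)$ is $O(1/s)$, which gives the Lipschitz claims. For $\Delta$, substitute $s=ty$ and take the supremum over $t\in(0,1]$.

The first displayed inequality holds because $\Psi'(F_y(s))$ and its counterpart are bounded away from zero for $s\ge1/(4L)$. For the second, observe that $H_y\asymp s^{m-1}$, $H_y'\asymp s^{m-2}$, and
$$
\xi_y(s)-s=\frac{(m-1)H_y(s)}{(M-1)H_y'(s)}.
$$
Thus $s^{m-2}(|F_y-\tilde F_y|+|\xi_y-\tilde\xi_y|)(s)\le C\Delta(y)$. At $s=Q_y(u)\asymp u$, we have $|v_y(u)-\tilde v_y(u)|\le|\xi_y-\tilde\xi_y|(s)+C|F_y-\tilde F_y|(s)$, which completes the proof. ∎

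Let $t_j=jh$. A *step function* is a function that is constant on each interval $(t_j,t_{j+1}]$.

**Lemma 2.** *Let $k_y(z)$ be $C$-Lipschitz with values in $[c,C]$ on $\{1/(4L)\le z\le y\le2L\}$. Let $t\in\mathcal Y^*$ be a grid point, and let $\psi$ be $C$-Lipschitz on $[t,2L]$ with $\psi(t)=O(h)$. Then there is a step function $\gamma=O(1)$, vanishing on $[0,t]$, such that*
$$
\int_t^y\gamma(z)k_y(z)\,dz=\psi(y)+O(h),\qquad y\in[t,2L].
$$

*Proof.* Choose the successive values $\gamma_j$ so that the integral equals $\psi(y)-\psi(t)$ at each grid point. Subtracting consecutive equations gives
$$
\gamma_j\int_{t_j}^{t_{j+1}}k_{t_{j+1}}=\psi(t_{j+1})-\psi(t_j)-\int_t^{t_j}\gamma\,(k_{t_{j+1}}-k_{t_j}).
$$
Hence $|\gamma_j|\le C+Ch\sum_{i<j}|\gamma_i|$, and the discrete Gronwall inequality bounds $\gamma$. The integral is then Lipschitz in $y$, which gives the claim between grid points. ∎

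By Lemma 1, we may apply Lemma 2 to the kernels $f_y$ and $H_yf_y$ of either model.

**Lemma 3 (Stability).** *For $v,\tilde v\in\Theta_L$, let $\epsilon=\max_R|P_v(R)-P_{\tilde v}(R)|$. Then $d(v,\tilde v)\le C(h+\epsilon/h^3)$.*

*Proof.* We may assume $h\le1/(8L)$. For each grid point $t_j\in[1/(4L),L]$, let $\varphi_j$ be the tent function of height one on $J_j=[t_j,t_{j+2}]$. These functions sum to one on $[1/(2L),L]$. Fix one such $j$, and write $t=t_j$ and $t'=t_{j+2}$.

*Step 1: detecting the discrepancy at $t$.* Consider the functions $g=1_{(0,t_i]}$ and $g=(t_i/h)1_{(t_{i-1},t_i]}$ for $1\le i\le j$. Their $L^1$ norms are bounded. By Lemma 1, $\int gH_y'$ is $C$-Lipschitz in $y\ge t$ and differs from $\int g\tilde H_y'$ by at most $2\Delta(y)$. Here we use $t_i/s\le2$ on $(t_{i-1},t_i]$ for $i\ge2$; for $i=1$, the two functions coincide.

These integrals approximate $H_y(s)$ and $sH_y'(s)$ within $O(h)$ for all $s\le t$. Therefore, one such $g$, after a possible change of sign, satisfies
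$$
\int g\,(H_t'-\tilde H_t')\ge\Delta(t)/2-Ch.
$$
Subtract a bounded multiple of $1_{(0,t]}$ from $g$ to obtain $g_1$ with $\int g_1\tilde H_t'=0$. Put $\psi(y)=\int g_1H_y'$ and $\tilde\psi(y)=\int g_1\tilde H_y'$. Both are Lipschitz. Since $H_t(t)=\tilde H_t(t)$,
$$
\tilde\psi(t)=0,\qquad\psi(t)\ge\Delta(t)/2-Ch,\qquad|\psi-\tilde\psi|\le C\Delta. \tag{14}
$$

*Step 2: cancelling the higher states.* Let
$$
g_2=h^{-1}\big(1_{(t,t+h]}-1_{(t+h,t']}\big),\qquad \chi(y)=\tilde\psi(y)/\Psi'(\tilde F_y(t)).
$$
The function $\chi$ is Lipschitz, with $\chi(t')=O(h)$. Lemma 2 gives bounded step functions $\gamma_1,\gamma_2$, vanishing on $[0,t']$, such that for $y\ge t'$,
$$
\int\gamma_1\tilde f_y=\chi(y)+O(h),\qquad
\int\gamma_2\tilde H_y\tilde f_y=\Psi''(\tilde F_y(t))\tilde f_y(t)^2\chi(y)+O(h).
$$
Define
$$
\Gamma(s,z)=g_1(s)g_2(z)-g_2(s)\gamma_1(z)-h\gamma_2(z).
$$
This function is constant on the squares and has bounded $L^1$ norm. Hence
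$$
|\mathbb E\Gamma(S,Z)-\tilde{\mathbb E}\Gamma(S,Z)|\le C\epsilon/h^2. \tag{15}
$$

We now compute its conditional expectation from (4). The first two products in $\Gamma$ are supported on $\{s<z\}$, so their expectations factor. For $y\le t$, the conditional expectation is zero. For $y\in J_j$, only the first product contributes, and
$$
\mathbb E[\Gamma|y]=\psi(t)a_y\varphi_j(y)+O(h).
$$
In the second model, the corresponding expression is $O(h)$ because $\tilde\psi(t)=0$.

For $y>t'$, let $\beta(y)=\int g_2f_y=O(h)$. Expanding $\Psi'(F_y(\cdot))$ around $t$ and using $\int g_2(z)(z-t)\,dz=-h$ gives
$$
\int g_2H_y'=\Psi'(F_y(t))\beta(y)-h\Psi''(F_y(t))f_y(t)^2+O(h^2).
$$
Therefore
$$
\begin{aligned}
\mathbb E[\Gamma|y]={}&\beta(y)\Big\{\psi(y)-\Psi'(F_y(t))\int\gamma_1f_y\Big\}\\
&+h\Big\{\Psi''(F_y(t))f_y(t)^2\int\gamma_1f_y-\int\gamma_2H_yf_y\Big\}+O(h^2).
\end{aligned}
$$
In the second model, both braces are $O(h)$ by construction. In the first, they are $O(h+\Delta(y))$ by Lemma 1 and (14).

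*Step 3: summing over states.* Put $x_j=\int\Delta\varphi_j\,d\mu$, and note that $\int_{y>t'}\Delta\,d\mu\le\sum_{i>j}x_i$. Integrating the conditional expectations and using (14) and (15), we obtain
$$
x_j\le C\big(h(\mu+\tilde\mu)(J_j)+h^2+\epsilon/h^2\big)+Ch\sum_{i>j}x_i.
$$
There are $O(1/h)$ indices, and each point belongs to at most three of the intervals $J_j$. The discrete Gronwall inequality, applied backward to the tail sums, gives
$$
\int\Delta\,d\mu=\sum_jx_j\le C(h+\epsilon/h^3). \tag{16}
$$

*Step 4: the law of the state.* Let $\phi$ be 1-Lipschitz and vanish at the first grid point of $\mathcal Y^*$. Lemma 2 gives a bounded step function $\gamma$ with $\tilde{\mathbb E}[\gamma(Z)|y]=\phi(y)+O(h)$. By Lemma 1, $\mathbb E[\gamma(Z)|y]=\phi(y)+O(h+\Delta(y))$. The unconditional expectations differ by at most $C\epsilon/h^2$. By (16) and Kantorovich–Rubinstein duality,
$$
\int_0^1|y(\tau)-\tilde y(\tau)|\,d\tau=\sup_\phi\int\phi\,d(\mu-\tilde\mu)\le C(h+\epsilon/h^3).
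$$
Finally, Lemma 1 and the Lipschitz property of $y\mapsto\tilde v_y$ give
$$
d(v,\tilde v)\le C\int\Delta\,d\mu+C\int_0^1|y(\tau)-\tilde y(\tau)|\,d\tau,
$$
which proves the lemma. ∎

We can now prove part 1 of the theorem. On $\Theta_L$, the density of $(S,Z)$ is bounded, so $P_v(R)\le Ch^2$. For two members of $\mathcal C_n\cap\Theta_L$, (5) gives
$$
\epsilon\le C\big(h\sqrt{\log n/n}+\log n/n\big)\le Ch^4.
$$
Lemma 3 then yields $d\le Ch$.

To pass to revenue, fix $\tau$ and write (3) as
$$
RE(r|\tau)=r(1-G(r)^M)+\int_r^{\infty}\big(1-MG^{M-1}+(M-1)G^M\big). \tag{17}
$$
If $u=G(x)>\tilde u=\tilde G(x)$, then $v(u,\tau)\le x=\tilde v(\tilde u,\tau)$, and hence $u-\tilde u\le L|v(u,\tau)-\tilde v(u,\tau)|$. For $j\in\{M-1,M\}$, it follows that
$$
u^j-\tilde u^j\le jL\,u^{m-2}|v(u,\tau)-\tilde v(u,\tau)|.
$$
The case $u<\tilde u$ is symmetric. Thus $d_{RE}\le Cd$. The risk bounds follow because both losses are bounded on $\Theta_L$ and coverage fails with probability at most $1/n$. ∎

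### B.3 Proof of Theorem 4, lower bound

**Alternatives.** Keep $N=\lceil(n/\log n)^{1/6}\rceil$, and now set $h=1/(2N)$. Let $y=1+\tau$. The reference model is $F_y^0(s)=s/y$, for which $\xi^0(s)=Ms/(M-1)$ and $v_y^0(u)=Myu/(M-1)$.

Divide $[1/4,3/4]$ into $N$ bid cells $[s_i,s_i+h]$, and divide $[1,3/2]$ into $N$ state windows $[y_j,y_j+h]$. Fix a smooth $\zeta\ne0$, supported in $(0,1)$, with $\int\zeta=0$. For $\theta\in\{1,\dots,N\}^N$ and a small constant $\kappa>0$, let
$$
F_y^\theta(s)=\frac sy+\kappa h^2\sum_{j=1}^N\zeta\Big(\frac{s-s_{\theta_j}}h\Big)\zeta\Big(\frac{y-y_j}h\Big).
$$
The perturbation has $C^2$ norm $O(\kappa)$. Hence the function $v_y^\theta(u)$ defined by (2) is within $O(\kappa)$ of $v_y^0(u)$ in $C^1$, and it equals $v_y^0(u)$ for $u\le1/8$. For small $\kappa$, it is monotone in both arguments and belongs to $\Theta_5\subset\Theta_L$. Integrating (2) shows that its equilibrium bid CDF is $F_y^\theta$.

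**Separation.** Suppose $\theta_j\ne\theta_j'$, and fix $y$ in window $j$. Put $\varrho=\kappa|\zeta((y-y_j)/h)|$. The difference $G_y^\theta-G_y^0$ is supported on the image of cell $\theta_j$ under $\xi^0$, an interval of length at most $2h$. On this interval,
$$
(G_y^\theta-G_y^0)(\xi_y^\theta(s))=(F_y^\theta-F_y^0)(s)-\frac{M-1}{My}(\xi_y^\theta-\xi^0)(s).
$$
The first term is $O(\varrho h^2)$. The second is $O(\varrho h)$, and for small $h$ its magnitude is at least $c\varrho h$ at a point $s^*$ maximizing $|\zeta'((s-s_{\theta_j})/h)|$.

At $r=\xi_y^\theta(s^*)$, we have $G_y^{\theta'}(r)=G_y^0(r)$, and both $r$ and $G_y^0(r)$ are bounded away from zero. So the first term of (17) differs between $\theta$ and $\theta'$ by at least $c\varrho h$, while the integral differs by $O(\varrho h^2)$. Each such window contributes at least $c\kappa h^2$ to $d_{RE}$. If $\theta$ and $\theta'$ differ in at least $N/2$ coordinates, both $d_{RE}$ and $d$ are therefore at least $c\kappa h$.

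For $N\ge16$, greedy selection gives a family of at least $N^N/(2^NN^{N/2})\ge N^{N/4}$ vectors that pairwise differ in at least $N/2$ coordinates.

**Information.** The density of all the bids $b=(b_1,\dots,b_M)$ is
$$
p_\theta(b)=\int_{1\vee\max b}^2\prod_if_y^\theta(b_i)\,dy.
$$
It equals $p_0(b)$ unless $\max b\le3/2$, and in that case $p_0(b)\ge c$. Window $j$ contributes to $p_\theta-p_0$ only if some $b_i$ lies in cell $\theta_j$. The difference of the integrands is then
$$
\kappa h\,y^{1-M}\zeta\Big(\frac{y-y_j}h\Big)\sum_i\zeta'\Big(\frac{b_i-s_{\theta_j}}h\Big)+O(\kappa h^2).
$$
If $\max b\le y_j$, the contribution is $O(\kappa h^3)$, because $\int\zeta=0$. If $\max b$ lies in the window, it is $O(\kappa h^2)$. If $\max b$ lies above the window, it is zero.

Let $n_\theta(s)$ count the windows whose chosen cell contains $s$. Let $E$ be the set of $b$ such that, for some $j$, $\max b$ lies in window $j$ and another coordinate lies in cell $\theta_j$. Then
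$$
|p_\theta(b)-p_0(b)|\le C\kappa\Big(h^3\sum_in_\theta(b_i)+h^21_E(b)\Big).
$$
We have $\int n_\theta^2\le N\int n_\theta=N/2$, and $E$ has volume $O(Nh^2)=O(h)$. Thus $\int(p_\theta-p_0)^2/p_0\le C\kappa^2h^5$. For $n$ auctions, the Kullback–Leibler divergence from the reference model is at most
$$
C\kappa^2nh^5\le C\kappa^2N\log N.
$$

Fano's inequality states that any rule for choosing among $J$ laws, each within divergence $I$ of a common reference law, errs with average probability at least $1-(I+\log2)/\log J$. Here $\log J\ge(N/4)\log N$, so for small $\kappa$ and large $n$ the error probability is at least $1/2$. Apply this to the rule that selects the alternative nearest to a given estimate. The worst-case expected loss is then at least $c\kappa h$, which is of order $(\log n/n)^{1/6}$. ∎
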